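\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
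\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\os}{\mathbf{os}}

\title{Higher tubes and transitive linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the affine group schemes over an algebraically closed field of characteristic zero whose representations contain a $d$-cluster-tilting subcategory that is closed under tensor products and has $d$-almost split sequences. Apart from the reductive groups, they are the stabilisers of a non-zero vector in a reductive group acting transitively on $\kk^{d+1}\setminus\{0\}$. When the Auslander--Reiten quiver is connected, the list consists of the higher tubes and the higher mesh category of Jasso and K\"ulshammer and, for odd $d\geq3$, of a new symplectic family. Truncating the latter yields weakly symmetric algebras with a $d$-cluster-tilting module.
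\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero. The tube of rank one is the category of nilpotent linear operators, or equivalently of representations of the additive group $\mathbb{G}_a$. This group is the stabiliser of a non-zero vector in $\SL_2$, and its indecomposable representations are the restrictions of the irreducible representations of $\SL_2$. The almost split sequences of the tube are then given by the Clebsch--Gordan rule. Andr\'e and Kahn \cite{AK02} and O'Sullivan \cite{OS10} showed that every affine group $H$ lies in a reductive group whose irreducible representations restrict to the indecomposable representations of $H$. Already for $H=\mathbb{G}_a^2$ this reductive group is infinite dimensional, as one expects from the wildness of pairs of commuting matrices.

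Iyama's higher Auslander--Reiten theory \cite{Iya07,Iya11} offers a way around wildness. One replaces the category of all modules by a $d$-cluster-tilting subcategory, inside which there are almost split sequences with $d$ middle terms. In this framework Jasso and K\"ulshammer \cite{JK19} constructed higher analogues of the tubes and of the mesh category of type $\mathbb{ZA}_\infty$, together with the higher Nakayama algebras, which are quotients of these by idempotent ideals. Their construction is combinatorial. It leaves open what distinguishes these categories, and whether other categories have an equal claim to be called higher tubes.

In this article we answer both questions for Tannakian categories. Let $H$ be an affine group scheme which is not reductive, and $\cM$ a $d$-cluster-tilting subcategory of $\rep H$ which is closed under tensor products and has $d$-almost split sequences. Our main result, Theorem \ref{thm:classification}, states that $H$ is the stabiliser of a non-zero vector in a reductive group $G$ acting transitively on $\kk^{d+1}\setminus\{0\}$, and that $\cM$ consists of the restrictions of the representations of $G$. Conversely, every such action gives an example (Theorem \ref{thm:construction}). No finiteness assumption is made on $H$. If $H$ is of finite type, the existence of $d$-almost split sequences is equivalent to $\rep H$ having global dimension $d$.

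A transitive linear group has derived group $\SL_{d+1}$ or $\Sp_{d+1}$. Up to a reductive normal subgroup of $H$, the first case gives precisely the higher tubes and the higher mesh category of \cite{JK19} (Theorem \ref{thm:A}). Their interlacing combinatorics is the branching rule from $\GL_{d+1}$ to $\GL_d$, and for even $d$ they are the only possibilities. The second case is a new family, in which the unipotent radical of $H$ is a Heisenberg group. Its truncations are finite dimensional weakly symmetric algebras with a $d$-cluster-tilting module, symplectic counterparts of the selfinjective higher Nakayama algebras (Theorem \ref{thm:C}).

Several ingredients come from earlier work. The construction in Theorem \ref{thm:construction} is an equivariant form of Horrocks' splitting criterion \cite{Hor64}, and Koszul complexes appear as almost split sequences in the work of Auslander \cite{Aus86} and Iyama \cite{Iya07} on quotient singularities. The description of homogeneous bundles on projective space by a quiver with commutativity relations is due to Bondal and Kapranov, Hille, and Ottaviani and Rubei, see \cite{OR06} and the references there. It is essentially the equivalence of abelian categories underlying Theorem \ref{thm:A}, which we derive in a different way. The main new point is the classification. Its proof starts from the theorem of Andr\'e, Kahn and O'Sullivan, which turns $\cM$ into a commutative algebra that is not known in advance to be noetherian. We show that it is a polynomial ring, using an argument of Serre on Koszul complexes \cite{Ser56} and an idea of Goldman and Hirsch on orbits of affine actions \cite{GH86}.

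The classification does not extend to cluster-tilting subcategories which are not closed under tensor products, and we prove nothing about those. For $d\geq2$ we also do not know whether the existence of $d$-almost split sequences follows from the other hypotheses.

Section \ref{sec:prelim} contains the background material. The construction is carried out in Section \ref{sec:construction} and the classification in Section \ref{sec:classification}. Sections \ref{sec:A} and \ref{sec:C} treat the linear and the symplectic family respectively.

\section*{Conventions}

The field $\kk$ is algebraically closed of characteristic zero, and $d$ is a positive integer. A \emph{group} is an affine group scheme over $\kk$. It is \emph{algebraic} if it is of finite type, and \emph{reductive} if all its representations are semisimple; neither notion includes connectedness. We write $\rep H$ for the category of finite dimensional $H$-modules, $\one$ for the trivial module and $X^\vee$ for the dual of $X$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands.

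\section{Preliminaries}\label{sec:prelim}

This section collects the facts on cluster-tilting subcategories and on affine groups that we use later.

\subsection{Higher Auslander--Reiten theory}

A subcategory $\cM$ of an abelian category $\cA$ is \emph{$d$-rigid} if $\Ext^i_{\cA}(\cM,\cM)=0$ for $0<i<d$. It is \emph{$d$-cluster-tilting} if it is generating, cogenerating and functorially finite, and
\begin{align*}
\cM&=\{X\mid\Ext^i_{\cA}(X,\cM)=0\text{ for }0<i<d\}\\
&=\{X\mid\Ext^i_{\cA}(\cM,X)=0\text{ for }0<i<d\}.
\end{align*}

\begin{lemma}\label{lemma:rigid}
Let $\cM$ be a $d$-rigid subcategory of $\cA$, and $Y$ an object such that $\Ext^i_{\cA}(Y,\cM)=0$ for $0<i<d$. All objects $M_j$ and $M^j$ below are in $\cM$.
\begin{enumerate}
\item\label{it:injective} If $0\to M_d\to\cdots\to M_1\to K\to0$ is exact, then the connecting map $\Ext^1_{\cA}(Y,K)\to\Ext^d_{\cA}(Y,M_d)$ is injective.
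\item\label{it:shift} If $0\to X\to M^0\to M^1\to\cdots$ is exact, then $\Ext^i_{\cA}(Y,X)$ is the $i$-th cohomology of $\Hom_{\cA}(Y,M^\bullet)$ for $i<d$.
\item\label{it:resolution} The subcategory $\cM$ is $d$-cluster-tilting if and only if every $X\in\cA$ admits exact sequences
\[
0\to M_{d-1}\to\cdots\to M_0\to X\to0,\qquad 0\to X\to M^0\to\cdots\to M^{d-1}\to0.
\]
Any sequence of the first kind stays exact under $\Hom_{\cA}(M,-)$ for $M\in\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are dimension shifting. The `only if' part of \eqref{it:resolution} is Proposition 3.17 in \cite{Jas16}. Suppose that the first sequence is given, and let $K$ be the kernel of one of its maps. By \eqref{it:injective}, applied with $M_d=0$, we have $\Ext^1_{\cA}(Y,K)=0$. Taking $Y\in\cM$ proves the last assertion, so $M_0\to X$ is a right $\cM$-approximation. If $\Ext^i_{\cA}(X,\cM)=0$ for $0<i<d$, taking $Y=X$ shows that $M_0\to X$ splits. Together with the dual statements this proves the `if' part.
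\end{proof}

Let $\cM$ be Krull--Schmidt and $N\in\cM$ indecomposable. A morphism $M\to N$ is \emph{right almost split} in $\cM$ if the morphisms in $\cM$ which factor through it are exactly those that are not split epimorphisms. A complex
\[
0\to\tau_dN\to M_d\to\cdots\to M_1\to N\to0
\]
of radical morphisms in $\cM$ is \emph{$d$-almost split} if it induces projective resolutions of the simple contravariant functor on $\cM$ at $N$ and of the simple covariant functor at $\tau_dN$. In particular, its last map is right almost split. As in \cite{JK19}, $\cM$ \emph{has $d$-almost split sequences} if every indecomposable non-projective object ends such a sequence and every indecomposable non-injective object starts one.

\subsection{Representations of affine groups}

For a group $H$ we have $\Ext^i_H(X,Y)=\rH^i(H,X^\vee\otimes Y)$. Suppose that $H$ is algebraic, with unipotent radical $U$ of dimension $m$ and Lie algebra $\fu$ of $U$. Then
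\begin{equation}\label{eq:hochschild}
\rH^i(H,X)\cong\rH^i(\fu,X)^{H/U},
\end{equation}
see \cite{Hoc61}. Put $\chi:=\bigwedge^m\fu$. Poincar\'e duality for the nilpotent Lie algebra $\fu$ gives perfect pairings
\begin{equation}\label{eq:duality}
\Ext^i_H(X,\chi)\times\Ext^{m-i}_H(\one,X)\to\Ext^m_H(\one,\chi)\cong\kk.
\end{equation}
In particular, $\rep H$ has global dimension $m$.

Now let $H$ be a closed subgroup of a reductive group $G$. The algebra $R:=\cO(G)^H$ of functions invariant under right translation by $H$ is a $G$-algebra. For $L,L'\in\rep G$, Frobenius reciprocity says that evaluation at the identity induces an isomorphism
\begin{equation}\label{eq:frobenius}
\Hom_{G,R}(R\otimes L,R\otimes L')=\Hom_G(L,R\otimes L')\xrightarrow{\ \sim\ }\Hom_H(L,L').
\end{equation}
Suppose in addition that $H=G_v$ is the stabiliser of a vector in some $V\in\rep G$, and let $O=Gv$ be its orbit. Taking the fibre at $v$ is an exact equivalence from $G$-equivariant vector bundles on $O$ to $\rep H$. If $\mathcal{E}$ has fibre $E$, then
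\begin{equation}\label{eq:sheaf}
\rH^i(H,E)\cong\rH^i(O,\mathcal{E})^G.
\end{equation}
For algebraic $G$ this is contained in Chapters I.4 and I.5 of \cite{Jan03}. The general case follows by writing $G$ as the limit of its algebraic quotients acting on $V$.

\subsection{Reductive envelopes}

The following theorem is due to Andr\'e and Kahn \cite{AK02} and, independently, to O'Sullivan \cite{OS10}. An exposition can be found in Section 3.1 of \cite{EO18}.

\begin{theorem}\label{thm:AK}
For every group $H$ there is a homomorphism $H\to\widehat{G}$ to a reductive group such that restriction induces a bijection from the isomorphism classes of simple $\widehat{G}$-modules to those of indecomposable finite dimensional $H$-modules.
\end{theorem}

\begin{corollary}\label{cor:AK}
Let $\cM\subseteq\rep H$ be a $d$-cluster-tilting subcategory which is closed under tensor products. Then $H$ is a closed subgroup of a reductive group $G$ such that restriction induces a bijection from the isomorphism classes of simple $G$-modules to those of indecomposable objects of $\cM$.
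\end{corollary}

\begin{proof}
For $X,Y,Z\in\cM$ and $0<i<d$ we have $\Ext^i_H(X^\vee\otimes Y,Z)=\Ext^i_H(Y,X\otimes Z)=0$, so $X^\vee\otimes Y\in\cM$. If $X\neq0$, then $\one$ is a direct summand of $X^\vee\otimes X$. Hence $\cM$ contains $\one$ and is closed under duals. The $\widehat{G}$-modules whose restriction lies in $\cM$ are therefore the representations of a quotient $G$ of $\widehat{G}$. Every $H$-module is a quotient of an object of $\cM$, so $H\to G$ is a closed immersion by Proposition 2.21 in \cite{DM82}.
\end{proof}

\section{The higher tube of a transitive linear group}\label{sec:construction}

In this section we attach a $d$-cluster-tilting subcategory to every transitive linear action in dimension $d+1$.

\begin{definition}
A \emph{transitive pair} $(G,V)$ consists of a reductive group $G$ and a $G$-module $V$ of dimension $d+1$ such that the image of $G$ in $\GL(V)$ is transitive on $V\setminus\{0\}$. Given $0\neq v\in V$, we write $\cM(G,V)\subseteq\rep G_v$ for the subcategory generated by the restrictions of the $G$-modules.
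\end{definition}

\begin{theorem}\label{thm:construction}
Let $(G,V)$ be a transitive pair and $H=G_v$.
\begin{enumerate}
\item\label{it:gldim} The category $\rep H$ has global dimension $d$.
\item\label{it:indec} The simple $G$-modules restrict to pairwise non-isomorphic indecomposable $H$-modules.
\item\label{it:CT} The subcategory $\cM(G,V)$ is $d$-cluster-tilting and closed under tensor products.
\item\label{it:AR} For every simple $G$-module $L$, contraction with $v$ defines a $d$-almost split sequence
\[
0\to L\otimes\textstyle\bigwedge^{d+1}V^\vee\to\cdots\to L\otimes\bigwedge^2V^\vee\to L\otimes V^\vee\to L\to0.
\]
In particular, $\cM(G,V)$ has $d$-almost split sequences and $\tau_dL\cong L\otimes\det V^\vee$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $O:=V\setminus\{0\}$ and $S:=\kk[V]$, and let $\fm\subset S$ be the ideal of the origin. Recall that $\rH^0(O,\cO)=S$, that $\rH^d(O,\cO)\neq0$, and that all other cohomology groups of $\cO$ vanish.

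\eqref{it:gldim} The variety $O$ is covered by $d+1$ affine open subsets. The claim follows from \eqref{eq:sheaf}, which also shows that $\cM(G,V)$ is $d$-rigid.

\eqref{it:indec} By \eqref{eq:frobenius}, for $L\in\rep G$ the finite dimensional algebra
\[
\End_H(L)=\bigoplus_{j\geq0}\Hom_G(L,\Sym^jV^\vee\otimes L)
\]
is graded, with semisimple degree zero part $\End_G(L)$. Its radical is therefore the part of positive degree, and the claim follows.

\eqref{it:CT} Let $E\in\rep H$, with associated bundle $\mathcal{E}$, and put $N:=\rH^0(O,\mathcal{E})$. Since $O$ is quasi-affine, $\mathcal{E}$ embeds in a trivial bundle, so $N$ is a finitely generated $S$-module. Its local cohomology at $\fm$ vanishes in degrees $0$ and $1$. By the Auslander--Buchsbaum formula, $N_{\fm}$ has projective dimension at most $d-1$.

Choose an equivariant resolution of $N$ by modules of the form $S\otimes L$ with $L\in\rep G$, and let $N'$ be the $(d-1)$-st syzygy. Then $N'_{\fm}$ is free. A $G$-linear section of $N'\to N'/\fm N'$ induces an equivariant map $S\otimes(N'/\fm N')\to N'$ which is invertible at the origin. The supports of its kernel and cokernel are closed $G$-stable subsets of $V$ which miss the origin, so they are empty. Thus $N$ has a resolution of length $d-1$ by modules $S\otimes L$. All its terms are locally free on $O$, and its fibre at $v$ is a resolution of $E$ by objects of $\cM(G,V)$. Dualising the resolution of $E^\vee$ gives a coresolution of $E$, and Lemma \ref{lemma:rigid}\eqref{it:resolution} applies.

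\eqref{it:AR} The displayed sequence is the fibre at $v$ of $K\otimes L$, where $K$ is the Koszul resolution of $S/\fm$. Its maps have degree one and are therefore radical. By \eqref{eq:frobenius}, the functor $\Hom_H(L',-)$ takes it to $\Hom_G(L',K\otimes L)$, a resolution of $\Hom_G(L',L)$. This is the contravariant condition. The covariant one follows because the dual sequence is isomorphic to the sequence attached to $L^\vee\otimes\det V$.
\end{proof}

\section{The classification}\label{sec:classification}

In this section we prove the converse of Theorem \ref{thm:construction}.

\begin{theorem}\label{thm:classification}
Let $H$ be a group which is not reductive, and $\cM\subseteq\rep H$ a $d$-cluster-tilting subcategory which is closed under tensor products. The following conditions are equivalent.
\begin{enumerate}
\item\label{it:hasAR} The category $\cM$ has $d$-almost split sequences.
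\item\label{it:unit} There is a right almost split morphism $Y\to\one$ in $\cM$.
\item\label{it:pair} There are a transitive pair $(G,V)$ and an isomorphism $H\cong G_v$ under which $\cM=\cM(G,V)$.
\end{enumerate}
If $H$ is algebraic, they are also equivalent to the following condition.
\begin{enumerate}\setcounter{enumi}{3}
\item\label{it:hereditary} The category $\rep H$ has global dimension $d$.
\end{enumerate}
\end{theorem}

The substance of the theorem is that \eqref{it:unit} implies \eqref{it:pair}. We establish this in four propositions.

\subsection{The almost split sequence of the trivial module}

\begin{setting}\label{setting}
Let $H$ and $\cM$ be as in Theorem \ref{thm:classification} and assume condition \eqref{it:unit}. Let $G\supseteq H$ be the group given by Corollary \ref{cor:AK} and $R:=\cO(G)^H$. We write $\fm\subset R$ for the sum of the non-trivial isotypic components.
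\end{setting}

By \eqref{eq:frobenius}, the isotypic components of $R$ are finite dimensional and $R=\kk\oplus\fm$. The same formula identifies $\cM$ with the category of equivariant $R$-modules of the form $R\otimes L$. A complex in $\cM$ is exact under all functors $\Hom_H(M,-)$ with $M\in\cM$ if and only if the corresponding complex of $R$-modules is exact.

\begin{proposition}\label{prop:koszul}
The subspace $\fm$ is an ideal, generated by a $G$-submodule $W$ of dimension $d+1$. The Koszul complex $K=R\otimes\bigwedge^\bullet W$ is a resolution of $R/\fm=\kk$. The corresponding complex in $\cM$,
\begin{equation}\label{eq:koszul}
0\to\textstyle\bigwedge^{d+1}W\to\cdots\to\bigwedge^2W\to W\xrightarrow{\ v\ }\one\to0,
\end{equation}
is exact and has non-zero class in $\Ext^d_H(\one,\det W)$.
\end{proposition}

\begin{proof}
Resolve the kernel of a right almost split morphism $Y\to\one$ as in Lemma \ref{lemma:rigid}\eqref{it:resolution}, and cancel contractible direct summands. This gives a complex
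\[
0\to L_s\to\cdots\to L_1\to L_0=\one,\qquad L_s\neq0,\quad s\leq d+1,
\]
of radical morphisms in $\cM$ which induces a resolution of the simple functor at $\one$. The corresponding complex $F=R\otimes L_\bullet$ is exact in positive degrees, and the image of $F_1\to F_0=R$ is $\fm$. So $\fm$ is an ideal and $F$ is a free resolution of $\kk$.

Reduction modulo $\fm$ is a functor $\cM\to\rep G$ taking indecomposable objects to pairwise non-isomorphic simple ones, so it annihilates radical morphisms. Hence $\partial F\subseteq\fm F$ and $\Tor^R_i(\kk,\kk)=L_i$. In particular, $W:=L_1$ embeds in $\fm$, generates it, and maps isomorphically to $\fm/\fm^2$. Put $n:=\dim W$.

\emph{Step 1: $n\leq s$.} This is Serre's argument \cite{Ser56}, which needs no noetherian hypothesis. Choose a chain map $\varphi\colon K\to F$ which is the identity in degrees $0$ and $1$. We claim that its reduction $\overline{\varphi}_i\colon\bigwedge^iW\to L_i$ is injective for all $i$. Suppose this is known for $i-1$, and let $x$ be in the kernel of $\overline{\varphi}_i$. Then
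\[
\varphi_{i-1}(\partial x)=\partial\varphi_i(x)\in\fm^2F_{i-1}.
\]
As $1\otimes\overline{\varphi}_{i-1}$ is injective on $\fm/\fm^2\otimes\bigwedge^{i-1}W$, the image of $x$ in this space vanishes. But the comultiplication $\bigwedge^iW\to W\otimes\bigwedge^{i-1}W$ is injective, so $x=0$.

\emph{Step 2: $K$ is a resolution and $n=s$.} The homology of $K$ is annihilated by $\fm$. Hence there is a spectral sequence
\[
E^2_{p,q}=\Tor^R_p(\kk,\rH_q(K))=L_p\otimes\rH_q(K)\ \Longrightarrow\ \rH_{p+q}(\kk\otimes_RK)=\textstyle\bigwedge^{p+q}W.
\]
Let $t$ be maximal with $\rH_t(K)\neq0$. The corner term $E^2_{s,t}$ is non-zero and survives, so $s+t\leq n$. By Step 1, $t=0$ and $n=s$.

\emph{Step 3: $n=d+1$.} If $W=0$, then $R=\kk$ and all morphisms in $\cM$ are $G$-linear. Every $H$-module is the cokernel of such a morphism, so $\rep H$ would be semisimple. Thus $W\neq0$, and the morphism $v\colon W\to\one$ corresponding to the inclusion $W\subset R$ is non-zero. The complex in $\cM$ corresponding to $K$ is the Koszul complex of $v$, and is therefore exact. If $n\leq d$, the last assertion of Lemma \ref{lemma:rigid}\eqref{it:resolution} would show that the radical morphism $v$ splits. Hence $n=d+1$. Finally, since $v$ does not split, the class of \eqref{eq:koszul} is non-zero by Lemma \ref{lemma:rigid}\eqref{it:injective}.
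\end{proof}

\begin{notation}
We put $V:=W^\vee$ and regard $v$ as a non-zero $H$-invariant vector of $V$. We identify $\Sym^jV$ with the homogeneous polynomial functions of degree $j$ on $W$.
\end{notation}

\subsection{The infinite radical}

So far $R$ could be much larger than the subalgebra generated by $W$, in the same way as a valuation ring of rank two can have a principal maximal ideal. We rule this out by means of the non-vanishing of the class of \eqref{eq:koszul}. The link between such classes and the dimensions of orbits goes back to Goldman and Hirsch \cite{GH86}.

\begin{proposition}\label{prop:socle}
For every $j\geq0$, each non-zero $H$-submodule of $\Sym^jV$ contains $v^j$.
\end{proposition}

\begin{proof}
Let $\overline{H}$ be the image of $H$ in $\GL(W)$ and $\fu$ the Lie algebra of its unipotent radical. The sequence \eqref{eq:koszul} consists of $\overline{H}$-modules. Its class is non-zero over $H$, hence over $\overline{H}$, and hence over $\fu$ by \eqref{eq:hochschild}.

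Put $W_0:=\ker v$ and $A:=\{w\in W\mid v(w)=1\}$. The sequence \eqref{eq:koszul} is obtained by splicing the sequences
\[
0\to\textstyle\bigwedge^{i+1}W_0\to\bigwedge^{i+1}W\to\bigwedge^iW_0\to0,\qquad0\leq i<d,
\]
and identifying $\bigwedge^{d+1}W$ with $\bigwedge^dW_0$. Any $w\in A$ gives linear sections $y\mapsto w\wedge y$, whose associated $1$-cocycles send $x\in\fu$ to the map $y\mapsto xw\wedge y$. Up to a non-zero scalar, the class of \eqref{eq:koszul} in $\rH^d(\fu,\bigwedge^dW_0)$ is therefore represented by the cocycle
\[
(x_1,\dots,x_d)\mapsto x_1w\wedge\cdots\wedge x_dw.
\]
This cocycle is non-zero and $\dim W_0=d$, so $\fu w=W_0$ for every $w\in A$. Consequently every $\fu$-invariant polynomial function on the affine space $A$ is constant.

A homogeneous polynomial on $W$ is determined by its restriction to $A$, so the $\fu$-invariants of $\Sym^jV$ are the multiples of $v^j$. The claim follows, since $\fu$ has a non-zero invariant in every non-zero submodule.
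\end{proof}

\begin{proposition}\label{prop:polynomial}
The natural map $\kk[V]=\Sym W\to R$ is an isomorphism.
\end{proposition}

\begin{proof}
We first show that $\bigcap_j\fm^j=0$. Otherwise this intersection contains a simple $G$-module $L$. Let $f\colon L\to\one$ be the non-zero morphism in $\cM$ corresponding to the inclusion $L\subset R$. For each $j$ this inclusion lifts along the equivariant surjection $R\otimes\Sym^jW\to\fm^j$. By \eqref{eq:frobenius}, $f$ factors through the map $\Sym^jW\to\one$ given by evaluation at $v$. Dualising, we obtain an $H$-linear map
\[
\Sym^jV\to L^\vee
\]
which does not vanish on $v^j$. It is injective by Proposition \ref{prop:socle}. Thus $\dim L\geq\binom{j+d}{d}$ for all $j$, which is absurd.

Each isotypic component of $R$ is finite dimensional, so it meets $\fm^j$ trivially for large $j$. Since $\Sym W\to R/\fm^j$ is surjective for all $j$, the map $\Sym W\to R$ is surjective. Let $I$ be its kernel. By Proposition \ref{prop:koszul},
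\[
I/WI=\Tor_1^{\Sym W}(\kk,R)=\rH_1(K)=0.
\]
As $\Sym W$ is a noetherian domain, Nakayama's lemma gives $I=0$.
\end{proof}

\begin{proposition}\label{prop:transitive}
We have $H=G_v$, and $(G,V)$ is a transitive pair.
\end{proposition}

\begin{proof}
The map in Proposition \ref{prop:polynomial} is the pullback along the orbit map $g\mapsto gv$. Hence the orbit $O=Gv$ is dense, and so open, in $V$. Moreover $H\subseteq G_v$ and
\[
\kk[V]\subseteq\cO(G)^{G_v}\subseteq\cO(G)^H=\kk[V].
\]
By \eqref{eq:frobenius}, every $H$-linear map between $G$-modules is $G_v$-linear. Since $\cM$ is generating, every $H$-submodule of a $G$-module is the image of such a map, and is therefore stable under $G_v$. By Chevalley's theorem, $H$ and $G_v$ have the same image in each algebraic quotient of $G$. Thus $H=G_v$.

Now $\rH^0(O,\cO)=\kk[V]$. By \eqref{eq:sheaf} and the $d$-rigidity of $\cM$, we also have $\rH^i(O,\cO)=0$ for $0<i<d$. The local cohomology of $\kk[V]$ along $Z:=V\setminus O$ therefore vanishes in degrees at most $d$. Hence $Z$ has codimension $d+1$, that is, $Z$ is finite. The open orbit is unique, so $Z$ is stable under scalars. We conclude that $Z=\{0\}$.
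\end{proof}

\subsection{Proof of Theorem \ref{thm:classification}}

The trivial module lies in $\cM$ by Corollary \ref{cor:AK}, and it is not projective because $H$ is not reductive. So \eqref{it:hasAR} implies \eqref{it:unit}. Proposition \ref{prop:transitive} and the choice of $G$ show that \eqref{it:unit} implies \eqref{it:pair}. By Theorem \ref{thm:construction}, \eqref{it:pair} implies \eqref{it:hasAR} and \eqref{it:hereditary}.

It remains to show that \eqref{it:hereditary} implies \eqref{it:unit} when $H$ is algebraic. In this case \eqref{eq:duality} holds with $m=d$. It shows that $\Ext^i_H(\cM,\chi)=0$ for $0<i<d$, so $\chi\in\cM$. Let $\xi$ be a generator of $\Ext^d_H(\one,\chi)$. Again by \eqref{eq:duality}, a morphism $f\colon M\to\one$ satisfies $\xi\circ f=0$ if and only if it is not a split epimorphism. Represent $\xi$ by an exact sequence
\[
0\to\chi\to E_d\to\cdots\to E_2\to E_1\to\one\to0.
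\]
Embedding $E_d,\dots,E_2$ in turn into objects of $\cM$ and taking pushouts, we may assume that these terms lie in $\cM$. For $M\in\cM$, Lemma \ref{lemma:rigid}\eqref{it:injective} then shows that $f$ lifts to $E_1$ if and only if $\xi\circ f=0$. The composite of a right $\cM$-approximation of $E_1$ with $E_1\to\one$ is therefore right almost split. \qed

\medskip

We can now write down the list. For $n\geq0$ define
\[
G^{\mathbb{A}}_n:=\{g\in\GL_{d+1}\mid\det(g)^n=1\}
\quad\text{and, for odd }d\geq3,\quad
G^{\mathbb{C}}_n:=\{g\in\GSp_{d+1}\mid\sigma(g)^n=1\},
\]
where $\sigma$ is the similitude character. These groups are transitive on $\kk^{d+1}\setminus\{0\}$.

\begin{corollary}\label{cor:list}
Suppose that the equivalent conditions of Theorem \ref{thm:classification} hold. The kernel $N$ of $G\to\GL(V)$ is a reductive normal subgroup of $H$, and $G/N$ is conjugate to one of the groups $G^{\mathbb{A}}_n$ or $G^{\mathbb{C}}_n$. The Auslander--Reiten quiver of $\cM$ is connected if and only if $N$ is trivial.
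\end{corollary}

\begin{proof}
The group $N$ is normal in $G$, hence reductive, and it fixes $v$. The identity component of $G/N$ is still transitive on $V\setminus\{0\}$. Its centre acts by scalars, so its derived group is transitive on $\mathbb{P}(V)$. The only connected semisimple subgroups of $\GL(V)$ with this property are $\SL(V)$ and $\Sp(V)$, see \cite{Oni62,Dem77}. Their normalisers are $\GL(V)$ and $\GSp(V)$, and the intermediate closed subgroups are the ones listed.

By Theorem \ref{thm:construction}\eqref{it:AR}, the arrows of the Auslander--Reiten quiver ending at $L$ start at the simple summands of $L\otimes V^\vee$. The quiver is thus connected if and only if $V$ and $V^\vee$ generate $\rep G$ under tensor products, which means that $V$ is faithful.
\end{proof}

\begin{remark}
For $d=1$ the whole category $\rep H$ is a cluster-tilting subcategory closed under tensor products, so the conditions of Theorem \ref{thm:classification} are not automatic. In this case the theorem determines the groups whose finite dimensional representations have almost split sequences.
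\end{remark}

\section{The higher tubes of type $\mathbb{A}$}\label{sec:A}

In this section we identify the categories attached to the groups $G^{\mathbb{A}}_n$ with those constructed in \cite{JK19}.

We recall the definitions. Let $\os^d$ be the set of weakly increasing $d$-tuples of integers. The category $A_\infty^{(d)}$ has object set $\os^d$. The space of morphisms $\mu\to\nu$ has a single basis element if
\[
\mu_1\leq\nu_1\leq\mu_2\leq\cdots\leq\mu_d\leq\nu_d,
\]
and is zero otherwise. The composite of two basis elements is the basis element, whenever there is one. Modules are contravariant functors. For $\lambda\in\os^{d+1}$, the interval module $M(\lambda)$ has value $\kk$ at those $\mu$ which satisfy
\begin{equation}\label{eq:interlace}
\lambda_1\leq\mu_1\leq\lambda_2\leq\cdots\leq\mu_d\leq\lambda_{d+1},
\end{equation}
with identity maps between these values, and is zero elsewhere. These modules generate a subcategory $\cM_\infty^{(d)}$ of the category $\mmod A_\infty^{(d)}$ of finite dimensional modules. By Section 1.2 of \cite{JK19}, the assignment $\lambda\mapsto M(\lambda)$ identifies $A_\infty^{(d+1)}$ with the category formed by the interval modules.

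For $n\geq1$, let $\widetilde{A}_{n-1}^{(d)}$ be the orbit category of $A_\infty^{(d)}$ under translation by $(n,\dots,n)$. The push-downs of the interval modules generate a subcategory $\mathcal{T}_n^{(d)}$ of the category $\nil\widetilde{A}_{n-1}^{(d)}$ of finite dimensional modules annihilated by all sufficiently long paths.

\begin{notation}
For $\mu\in\os^e$ we write $L(\mu)$ for the simple $\GL_e$-module with extremal weight $\mu$. We denote by $H_n^{(d)}$ the stabiliser of the last basis vector in $G^{\mathbb{A}}_n$. Thus $H_0^{(d)}=\GL_d\ltimes(\kk^d)^\vee$.
\end{notation}

\begin{theorem}\label{thm:A}
\begin{enumerate}
\item\label{it:mesh} There is an equivalence $\rep H_0^{(d)}\simeq\mmod A_\infty^{(d)}$ which takes $L(\lambda)$ to $M(\lambda)$ for all $\lambda\in\os^{d+1}$. It identifies $\cM(\GL_{d+1},\kk^{d+1})$ with $\cM_\infty^{(d)}$.
\item\label{it:tube} For $n\geq1$ there is an equivalence $\rep H_n^{(d)}\simeq\nil\widetilde{A}_{n-1}^{(d)}$ which identifies $\cM(G^{\mathbb{A}}_n,\kk^{d+1})$ with $\mathcal{T}_n^{(d)}$.
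\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{it:mesh} Let $S_e$ be the algebra of polynomial functions on $\kk^e$, and $\cP_e$ the category formed by the $\GL_e$-equivariant $S_e$-modules $S_e\otimes L(\mu)$ for $\mu\in\os^e$. These are finitely generated projective generators of the category of equivariant $S_e$-modules. A representation of $H_0^{(d)}$ is the same as a finite dimensional $\GL_d$-equivariant $S_d$-module, since the scalars force $(\kk^d)^\vee$ to act nilpotently. We obtain an equivalence
\[
\rep H_0^{(d)}\simeq\mmod\cP_d,\qquad E\mapsto\Hom_{\GL_d}(L(-),E).
\]

We show by induction on $d$ that there is an isomorphism $\cP_d\cong A_\infty^{(d)}$ which is the identity on $\os^d$ and under which tensoring with the determinant is isomorphic to translation by $(1,\dots,1)$. For $d=1$ this is the description of the graded free modules over a polynomial ring in one variable.

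Assume the claim for $d$, and let $\lambda\in\os^{d+1}$. By the branching rule, the $A_\infty^{(d)}$-module corresponding to $L(\lambda)$ is one-dimensional at the vertices satisfying \eqref{eq:interlace} and zero elsewhere. It has simple top, because the coinvariants of a simple module under the nilradical of a parabolic subalgebra form a simple module over the Levi factor. It is therefore a quotient of the representable module at the largest vertex $(\lambda_2,\dots,\lambda_{d+1})$ of its support. The values of a representable module have dimension at most one, so its quotients are determined by their supports. Hence $L(\lambda)$ corresponds to $M(\lambda)$.

By \eqref{eq:frobenius}, $\cP_{d+1}$ is isomorphic to the category formed by the $H_0^{(d)}$-modules $L(\lambda)$. It is therefore isomorphic to the category formed by the modules $M(\lambda)$, and so to $A_\infty^{(d+1)}$. These isomorphisms respect the determinant twist and the translation. This completes the induction and proves \eqref{it:mesh}.

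\eqref{it:tube} We have $H_n^{(d)}=\Gamma\ltimes(\kk^d)^\vee$, where $\Gamma\subset\GL_d$ is the kernel of $\det^n$. Its representations are the finite dimensional $\Gamma$-equivariant $S_d$-modules on which $(\kk^d)^\vee$ acts nilpotently. The simple $\Gamma$-modules are the restrictions of the modules $L(\mu)$, and
\[
\Hom_\Gamma(L,L')=\bigoplus_{j\in\mathbb{Z}}\Hom_{\GL_d}(L,L'\otimes{\det}^{nj})
\]
for all $L,L'\in\rep\GL_d$. Hence the analogue of $\cP_d$ for $\Gamma$ is the orbit category of $\cP_d$ under tensoring with $\det^n$, which is $\widetilde{A}_{n-1}^{(d)}$. This gives the equivalence. Under it, restriction from $H_0^{(d)}$ to $H_n^{(d)}$ becomes the push-down functor, so the last assertion follows from \eqref{it:mesh}.
\end{proof}

Combining this with Corollary \ref{cor:list}, we obtain a characterisation of the categories of \cite{JK19}.

\begin{corollary}
Let $d$ be even or $d=1$. Let $H$ be a group which is not reductive, and $\cM\subseteq\rep H$ a $d$-cluster-tilting subcategory which is closed under tensor products, has $d$-almost split sequences and has connected Auslander--Reiten quiver. Then $(\rep H,\cM)$ is equivalent to $(\mmod A_\infty^{(d)},\cM_\infty^{(d)})$ or to $(\nil\widetilde{A}_{n-1}^{(d)},\mathcal{T}_n^{(d)})$ for some $n\geq1$. All these pairs occur.
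\end{corollary}

\section{The higher tubes of type $\mathbb{C}$}\label{sec:C}

In this section we consider the symplectic group and extract finite dimensional algebras from the associated higher tube.

\begin{setting}
Let $r\geq2$, $d=2r-1$ and $G=\Sp_{2r}$. We use the standard weights $\varepsilon_1,\dots,\varepsilon_r$, with first simple root $\varepsilon_1-\varepsilon_2$, and take $v\in\kk^{2r}$ of weight $-\varepsilon_1$.
\end{setting}

The stabiliser of $v$ is $H=\Sp_{2r-2}\ltimes U$, where $U$ is the Heisenberg group of dimension $d$. Its Lie algebra $\mathfrak{h}$ contains the sum $\mathfrak{n}^-$ of the negative root spaces. The simple $H$-modules $S(\mu)$ are indexed by the partitions $\mu=(\mu_2\geq\cdots\geq\mu_r\geq0)$. By Theorem \ref{thm:construction}, the indecomposable objects of $\cM:=\cM(G,\kk^{2r})$ are the simple $G$-modules $L(\lambda)$, indexed in this section by their highest weights $\lambda=(\lambda_1\geq\cdots\geq\lambda_r\geq0)$. All of them are fixed by $\tau_d$.

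\begin{definition}
For $\ell\geq1$, let $\cA_\ell\subset\rep H$ be the subcategory of modules all of whose composition factors $S(\mu)$ satisfy $\mu_2\leq\ell$. We define
\[
C_\ell^{(d)}:=\End_H\Big(\bigoplus_{\lambda_1=\ell}L(\lambda)\Big)
\qquad\text{and}\qquad
M_\ell:=\bigoplus_{\lambda_1\leq\ell}L(\lambda).
\]
\end{definition}

An $H$-module lies in $\cA_\ell$ if and only if all coordinates of its $\Sp_{2r-2}$-weights are at most $\ell$. Since the weights of $L(\lambda)$ are stable under permutations, $L(\lambda)$ lies in $\cA_\ell$ if and only if $\lambda_1\leq\ell$.

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item\label{it:symmetric} There is an equivalence $\cA_\ell\simeq\mmod C_\ell^{(d)}$. The algebra $C_\ell^{(d)}$ is weakly symmetric and has $\binom{\ell+r-1}{r-1}$ simple modules.
\item\label{it:module} The module $M_\ell$ is $d$-cluster-tilting in $\cA_\ell$ and has $\binom{\ell+r}{r}$ indecomposable summands.
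\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{it:symmetric} Let $\mu_2\leq\ell$ and $\lambda:=(\ell,\mu_2,\dots,\mu_r)$. Let $w\in L(\lambda)$ be a highest weight vector and $f_1,\dots,f_r$ the root vectors of the negative simple roots. As a module over $\mathfrak{n}^-$, $L(\lambda)$ is generated by $w$ subject to the relations
\[
f_i^{\langle\lambda,\alpha_i^\vee\rangle+1}w=0,\qquad1\leq i\leq r,
\]
see Theorem 21.4 in \cite{Hum72}. The relations with $i\geq2$ define the $\mathfrak{h}$-module $Q$ induced from the $\mathfrak{sp}_{2r-2}$-module $S(\mu)$. So the kernel of $Q\to L(\lambda)$ is generated by $f_1^{\ell-\mu_2+1}w$. The weight of this vector has $\varepsilon_2$-coordinate $\ell+1$, and hence the vector is annihilated by every morphism from $Q$ to a module $E\in\cA_\ell$. As $H$ is connected, we obtain
\[
\Hom_H(L(\lambda),E)\cong\Hom_{\mathfrak{h}}(Q,E)\cong\Hom_{\Sp_{2r-2}}(S(\mu),E).
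\]
Thus $L(\lambda)$ is the projective cover of $S(\mu)$ in $\cA_\ell$. Both modules are self-dual, so $L(\lambda)$ is also the injective envelope of $S(\mu)$. Counting partitions completes the proof.

\eqref{it:module} We adapt the idempotent reduction argument of Section 1.3 in \cite{JK19}. By \eqref{it:symmetric}, injective coresolutions in $\cA_\ell$ have their terms in $\cM$. Lemma \ref{lemma:rigid}\eqref{it:shift} therefore gives
\begin{equation}\label{eq:compare}
\Ext^i_{\cA_\ell}(L(\lambda),E)\cong\Ext^i_H(L(\lambda),E)
\end{equation}
for $\lambda_1\leq\ell$, $E\in\cA_\ell$ and $0<i<d$. In particular, $M_\ell$ is $d$-rigid in $\cA_\ell$.

Suppose that $E\in\cA_\ell$ satisfies $\Ext^i_{\cA_\ell}(M_\ell,E)=0$ for $0<i<d$. We claim that $\Ext^i_H(L(\lambda),E)=0$ for all $\lambda$ and $0<i<d$. For $\lambda_1\leq\ell$ this is \eqref{eq:compare}. For $\lambda_1>\ell$ it follows from \eqref{eq:compare} applied to the category $\cA_{\lambda_1}$, which contains $E$ and in which $L(\lambda)$ is projective. Hence $E$ lies in $\cM\cap\cA_\ell$, the additive closure of $M_\ell$. The opposite orthogonality condition follows by duality, and the remaining conditions hold because $M_\ell$ is a generator-cogenerator of $\mmod C_\ell^{(d)}$.
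\end{proof}

\begin{remark}
The distinguished modules over the higher Nakayama algebras have self-extensions only in degrees divisible by $d$. This fails for $M_\ell$. Indeed, the $d$-almost split sequence ending at $\one$ lies in $\cA_1$, so $\tau_d\one\cong\one$ in $\cA_\ell$. Over a selfinjective algebra $\tau_d\cong\nu\Omega^{d+1}$, and here the Nakayama functor $\nu$ fixes the simple modules. Thus $\Omega^{d+1}\one\cong\one$ and $\Ext^{d+1}_{\cA_\ell}(\one,\one)\neq0$.
\end{remark}

\begin{example}
Let $r=2$ and $\ell=1$. The simple modules are $\one$ and the natural module $S$ of $\Sp_2$. The representations of $\Sp_4$ of dimensions $4$ and $5$ restrict to uniserial modules with composition factors $\one,S,\one$ and $S,\one,S$. So $C_1^{(3)}$ is the symmetric Nakayama algebra with two simple modules and Loewy length $3$, and $C_1^{(3)}\oplus\one$ is a $3$-cluster-tilting module.
\end{example}

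\end{document}
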